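\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title[Exact Asymptotics for Detecting Tampering]{Exact Asymptotics for Detecting Tampering in a Random Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keep each edge of the $n$-dimensional hypercube independently with probability $p_n$. Then tamper with the resulting graph by adding a random geodesic between two antipodal vertices, the pair being chosen uniformly from a prescribed family. Pinsky located the detection threshold to first order when the family consists of all pairs or of a single pair. For every family and every sequence $p_n$, we determine the total variation distance between the original and the tampered graph up to a factor $1+o(1)$, and likewise its distance from 1. This gives the profile of the critical window and the exact rate of decay above it. For the family of all pairs, the rate has a second transition at $p_n=e/n$, twice the detection threshold. We also characterize detectability and strong undetectability when the pair has an arbitrary distribution.
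\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $H_2^n$ be the graph on $V_n=\{0,1\}^n$ in which two vertices are adjacent when they disagree in a single coordinate. For $T\subset[n]=\{1,\dots,n\}$, write $x+T$ for the vertex obtained from $x$ by changing the coordinates in $T$. The antipode of $x$ is $x^*=x+[n]$. A geodesic is a shortest path between its endpoints, and a \emph{diameter path} is a geodesic between antipodes. We identify a path with its set of edges. Each antipodal pair is joined by $n!$ diameter paths.

Let $p_n\in(0,1)$ and $q_n=1-p_n$. Under the measure $P_n$, the edges are independently open with probability $p_n$. We write $\omega_b$ for the indicator that the edge $b$ is open. Let $A_n\subset V_n$ be a union of $a_n\ge1$ antipodal pairs, and let $\Pi_n$ be the set of the $a_nn!$ diameter paths with endpoints in $A_n$. We tamper with the random graph by choosing a path uniformly from $\Pi_n$, independently of the graph, and opening all its edges. Call the resulting measure $Q_n$, and put
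$$
D_n=\|P_n-Q_n\|_{\mathrm{TV}}.
$$
Following Pinsky \cite{P}, we call the tampering \emph{detectable} if $D_n\to1$, \emph{strongly undetectable} if $D_n\to0$, and \emph{weakly undetectable} if $D_n$ stays away from both 0 and 1.

Let $N_n$ be the number of open paths in $\Pi_n$. Unless stated otherwise, its moments and distribution are taken under $P_n$. Set
$$
\lambda_n=EN_n=a_nn!p_n^n,\qquad L_n=N_n/\lambda_n,\qquad \sigma_n^2=\Var L_n.
$$
The measure $Q_n$ is the average over $\eta\in\Pi_n$ of $P_n(\,\cdot\mid\eta\text{ is open})$. As observed in \cite{P}, its density with respect to $P_n$ is therefore $L_n$, and so
\begin{equation}\label{TV}
D_n=E(1-L_n)^+=\tfrac12E|L_n-1|.
\end{equation}

Pinsky treated the two extreme choices of $A_n$. For $A_n=V_n$, he proved detectability when $\limsup np_n<e/2$ and strong undetectability when $\liminf np_n>e/2$. For a single pair, he proved detectability when $\limsup np_n<e$, weak undetectability when $np_n$ is bounded and $\liminf np_n>e$, and strong undetectability when $np_n\to\infty$. This leaves open the behavior at the thresholds, the value of $D_n$ in the weakly undetectable range, and the sharp rates of convergence. We settle these questions for every $A_n$.

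We need three pieces of notation. First, let
$$
\psi(\kappa)=e^{-\kappa}\frac{\kappa^{\lfloor\kappa\rfloor}}{\lfloor\kappa\rfloor!},\quad \kappa>0,\qquad \psi(0)=1.
$$
If $X$ has the Poisson distribution $\Poi(\kappa)$, a telescoping sum gives $E(1-X/\kappa)^+=\psi(\kappa)$. Second, for $\gamma>1$ consider a Galton--Watson process with one ancestor and $\Poi(\gamma)$ offspring. The size of generation $k$, divided by $\gamma^k$, converges almost surely and in $L^2$ to a limit $W$ of mean one. With independent copies $W_j,W_j'$ of $W$, put
$$
Z_{\gamma,a}=\frac1a\sum_{j=1}^aW_jW_j'.
$$
Third, let $w_b$ be the probability that the added path contains the edge $b$. If $b$ joins $u$ to $u+\{c\}$, then
\begin{equation}\label{wb}
w_b=\frac1{a_nn}\sum_{T\subset[n]\setminus\{c\}:\ u+T\in A_n}\binom{n-1}{|T|}^{-1}.
\end{equation}
We write $\Rightarrow$ for convergence in distribution.

\begin{theorem}\label{general}
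Let $A_n$ and $p_n$ be arbitrary.

\noindent i. If $\lambda_n\to0$, then $1-D_n\sim\lambda_n$.

\noindent ii. Let $\lambda_n\to\kappa\in(0,\infty)$. If $a_n\to\infty$, then $N_n\Rightarrow\Poi(\kappa)$ and $D_n\to\psi(\kappa)$. If $a_n=a$ is constant, then $N_n\Rightarrow X$, where $X$ has the mixed Poisson distribution $\Poi(\kappa Z_{e,a})$, and $D_n\to E(1-X/\kappa)^+$.

\noindent iii. If $\lambda_n\to\infty$, $a_n=a$ is constant and $np_n\to\gamma<\infty$ (so that $\gamma\ge e$), then $L_n\Rightarrow Z_{\gamma,a}$ and $D_n\to E(1-Z_{\gamma,a})^+$.

\noindent iv. If $\lambda_n\to\infty$, $a_n\to\infty$ and $np_n$ is bounded, then $(L_n-1)/\sigma_n$ is asymptotically standard normal, and
$$
D_n\sim\frac{\sigma_n}{\sqrt{2\pi}},\qquad \sigma_n^2=O\Big(\frac1{\lambda_n}+\frac{\log^2a_n}{a_n}\Big).
$$

\noindent v. If $np_n\to\infty$, then $D_n\to0$ and
$$
D_n=\big(1+O((np_n)^{-1/2})\big)\,\frac1{2p_n}E\Big|\sum_bw_b(\omega_b-p_n)\Big|.
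$$
If moreover $np_nq_n\to\infty$, then $D_n^2\sim\frac{q_n}{2\pi p_n}\sum_bw_b^2$.
\end{theorem}

The theorem also holds along subsequences, and every sequence $(A_n,p_n)$ has a subsequence covered by one of its cases. The limits of $D_n$ in (ii) and (iii) lie strictly between 0 and 1, since the limit of $L_n$ is nonconstant and has mean one. For the two tamperings of \cite{P} we obtain the following explicit form.

\begin{theorem}\label{two}
\noindent a. Let the added path be uniform among all diameter paths, so that $\lambda_n=2^{n-1}n!p_n^n$.

\noindent i. If $\lambda_n\to0$, then $1-D_n\sim\lambda_n$.

\noindent ii. If $\lambda_n\to\kappa\in(0,\infty)$, then $D_n\to\psi(\kappa)$.

\noindent iii. If $\lambda_n\to\infty$ and $n2^{n-1}q_n\to\infty$, then
$$
D_n^2\sim\frac{q_n}{2\pi}\Big(\frac1{\lambda_n}+\frac{n^2}{2^{n-1}(np_n-1)}\Big).
$$

\noindent iv. If $n2^{n-1}q_n\to\kappa\in[0,\infty)$, then $D_n\sim nq_n\psi(\kappa)$.

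\smallskip
\noindent b. Let the added path be uniform among the diameter paths starting at $(0,\dots,0)$, so that $\lambda_n=n!p_n^n$.

\noindent i. If $\lambda_n\to0$, then $1-D_n\sim\lambda_n$.

\noindent ii. If $\lambda_n\to\kappa\in(0,\infty)$, then $D_n\to E(1-X/\kappa)^+$, where $X$ has distribution $\Poi(\kappa Z_{e,1})$.

\noindent iii. If $\lambda_n\to\infty$ and $np_n\to\gamma<\infty$, then $D_n\to E(1-Z_{\gamma,1})^+$.

\noindent iv. If $np_n\to\infty$, then $D_n\sim\frac12E\big|\sum_{j=0}^{n-1}(B_j/EB_j-1)\big|$, where the $B_j$ are independent binomial variables with parameters $n\binom{n-1}j$ and $p_n$. If $np_nq_n\to\infty$, then $D_n^2\sim q_n/(\pi np_n)$.
\end{theorem}

For the qualitative question, the pair need not be chosen uniformly.

\begin{corollary}\label{prior}
Choose an antipodal pair according to any distribution, and add a uniformly random diameter path joining it. List the pairs in order of nonincreasing probability, and let $K_n$ be the position of the chosen pair in the list.

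\noindent i. The tampering is detectable if and only if $K_nn!p_n^n\to0$ in probability.

\noindent ii. It is strongly undetectable if and only if $K_n\min(n!p_n^n,np_n)\to\infty$ in probability.
\end{corollary}

\begin{remark}
By Stirling's formula, the critical window $\lambda_n\to\kappa$ is
$$
p_n=\frac e{na_n^{1/n}}\Big(1+\frac{\log\kappa-\frac12\log(2\pi n)+o(1)}n\Big).
$$
Thus both values omitted in \cite{P} lie just above the window. In case (a), $p_n=\frac e{2n}$ gives $D_n\sim(2\pi^3n)^{-1/4}$. In case (b), $p_n=\frac en$ gives $D_n\to E(1-Z_{e,1})^+$. Case (a) also has a second transition. If $p_n=\gamma/n$, then $D_n^{1/n}$ tends to $\sqrt{e/(2\gamma)}$ for $e/2\le\gamma\le e$, and to $1/\sqrt2$ for all $\gamma\ge e$.
\end{remark}

\begin{remark}
The case of a single pair is oriented percolation on the cube. Fill and Pemantle \cite{FP} proved that for $p_n=\gamma/n$ with $\gamma\ge e$, the probability that $N_n>0$ tends to the square of the Galton--Watson survival probability; see also Anastos, Diskin, Elboim and Krivelevich \cite{ADEK}. Limit laws driven by a product of two independent exponential variables are known in three related models with continuous weights: accessibility percolation \cite{BBS}, oriented first passage percolation \cite{KSS}, and the temporal hypercube \cite{EGP}. For constant $a_n$, parts (ii) and (iii) of Theorem \ref{general} are Bernoulli counterparts of those laws, and we prove them by the same strategy. Conditioning on the edges near the endpoints goes back to \cite{FP}, and it is combined with the Chen--Stein method in \cite{KSS,EGP}. Describing two paths by the gaps between their common edges is also taken from \cite{FP,P}. Projecting a subgraph count onto its linear part is a standard device; see, for example, \cite{J}. The new ingredients are three overlap estimates, Propositions \ref{pairs}--\ref{levels} below, which are uniform in both $A_n$ and $p_n$.
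\end{remark}

Section 2 deduces Theorem \ref{two} and Corollary \ref{prior} from Theorem \ref{general}, and Section 3 proves Theorem \ref{general}. Four propositions are stated where they are needed and are proved in Section 4. From now on $n$ is large, and we usually omit it as a subscript. The letter $C$ denotes an absolute constant which may change from line to line. We put
$$
\mu_d=d!p^d,\qquad \mu=\mu_n,\qquad \ell=\log_2(2a)\in[1,n],
$$
so that $\lambda=a\mu$. We often use the elementary bound $\sum_{j=0}^m\binom mj^{-1}\le3$.

\section{Proof of Theorem \ref{two} and Corollary \ref{prior}}

\noindent\emph{Proof of Theorem \ref{two}.}
Parts (a-i), (a-ii) and (b-i)--(b-iii) are cases of Theorem \ref{general}. For (b-iv), there are $n\binom{n-1}j$ edges between levels $j$ and $j+1$, and on each of them $w_b$ is the reciprocal of this number. Hence $\sum_bw_b^2\sim2/n$, and Theorem \ref{general}-v gives both assertions.

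Now let $A=V_n$. When $np$ is bounded, (a-iii) follows from Theorem \ref{general}-iv and the next proposition.

\begin{proposition}\label{variance}
If $A=V_n$, $\lambda\to\infty$ and $np$ is bounded, then
$$
\sigma^2\sim\frac1\lambda+\frac{n^2}{2^{n-1}(np-1)}.
$$
\end{proposition}

By passing to subsequences, it remains to treat $np\to\infty$. Here $w_b=2^{1-n}$ for every edge. Let $B$ be the number of closed edges, a binomial variable with parameters $n2^{n-1}$ and $q$. Theorem \ref{general}-v gives
$$
D\sim\frac{2^{-n}}pE|B-EB|=\frac{nq}pE\Big(1-\frac B{EB}\Big)^+.
$$
If $EB\to\infty$, then $\Var B\to\infty$, and the central limit theorem yields $D^2\sim nq/(\pi p2^n)$. This agrees with (a-iii), in which the term $1/\lambda$ is now negligible. If $EB\to\kappa<\infty$, the last expectation tends to $\psi(\kappa)$, which proves (a-iv). \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{prior}.}
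Put $m=\min(\mu,np)$. Let $D(a)$ be the distance when the pair is uniform among the first $a$ pairs of the list. By Theorem \ref{general} and a subsequence argument, $D(a_n)\to0$ for every sequence with $a_nm\to\infty$, and $\limsup D(a_n)<1$ for every sequence with $\liminf a_n\mu>0$.

Let $\rho_1\ge\rho_2\ge\cdots$ be the probabilities of the pairs, followed by zeros. Choose $J$ with $\Pr(J=a)=a(\rho_a-\rho_{a+1})$. A uniform element of $[J]$ has the law of $K$. Under this coupling $J\ge K$, and by convexity $D\le E\,D(J)$. If $Km\to\infty$ in probability, then so does $Jm$, and hence $D\to0$. If $\Pr(K\mu\ge\epsilon)\ge\epsilon$ along a subsequence, the same holds for $J$, and $D$ stays away from 1 along that subsequence.

For the two remaining implications, let $O_k$ be the event that none of the first $k$ pairs is joined by an open diameter path. Tampering only opens edges, and it destroys $O_k$ when $K\le k$. Therefore
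\begin{equation}\label{test}
D\ge P(O_k)-Q(O_k)\ge \Pr(K\le k)P(O_k).
\end{equation}
If $K\mu\to0$ in probability, choose $k=k_n$ with $k\mu\to0$ and $\Pr(K\le k)\to1$. Since $P(O_k)\ge1-k\mu$, we get $D\to1$.

If $Km$ does not tend to infinity in probability, then along a subsequence there are $k\ge1$ with $km$ bounded and $\Pr(K\le k)\ge\epsilon$. In particular $p\to0$. The event $O_k$ occurs if a specified vertex of each of the $k$ pairs is isolated. Harris' inequality now gives
$$
P(O_k)\ge\max\big((1-p^n)^{kn!},(1-p)^{kn}\big)\ge e^{-2km}.
$$
By \eqref{test}, $D$ does not tend to 0. \hfill$\square$

\section{Proof of Theorem \ref{general}}

We first record the standard approximation bounds that we use. Consider a finite indexed family of edge sets $\eta$, and let $I_\eta$ indicate that $\eta$ is open. Write $\eta\sim\eta'$ if the two sets share an edge, and put
$$
N=\sum_\eta I_\eta,\qquad \beta=\sum_{\eta\sim\eta',\ \eta\ne\eta'}E(I_\eta I_{\eta'}),\qquad Y_\eta=\sum_{\eta'\sim\eta}I_{\eta'}.
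$$
The sum defining $\beta$ is over ordered pairs of distinct indices. Products of the $I_\eta$ are positively correlated, and subfamilies which use disjoint sets of edges are independent. Thus
\begin{equation}\label{var}
\sum_\eta\Var I_\eta\le\Var N\le EN+\beta.
\end{equation}
The Chen--Stein theorem \cite[Theorem 1.A]{BHJ} bounds $d_{\mathrm{TV}}(N,\Poi(EN))$ by $(\sum_{\eta\sim\eta'}EI_\eta\, EI_{\eta'}+\beta)/\max(1,EN)$. By positive correlation,
\begin{equation}\label{CS}
d_{\mathrm{TV}}(N,\Poi(EN))\le\max_\eta EI_\eta+\frac{2\beta}{\max(1,EN)}.
\end{equation}
Let $\delta$ be the bounded Lipschitz distance between the law of $(N-EN)/\sqrt{\Var N}$ and the standard normal law, and let $\bar I_\eta=I_\eta-EI_\eta$. The theorem of Barbour, Karo\'nski and Ruci\'nski \cite[Theorem 1]{BKR} gives
$$
\delta\le\frac C{(\Var N)^{3/2}}\sum\big(E|\bar I_\eta\bar I_{\eta'}\bar I_{\eta''}|+E|\bar I_\eta\bar I_{\eta'}|\,E|\bar I_{\eta''}|\big),
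$$
where the sum is over triples with $\eta\sim\eta'$ and with $\eta''\sim\eta$ or $\eta''\sim\eta'$. Since $|\bar I_\eta|\le I_\eta+EI_\eta$, each summand is at most $16E(I_\eta I_{\eta'}I_{\eta''})$. In each triple, one member meets both of the others. Hence
\begin{equation}\label{BKR}
\delta\le C(\Var N)^{-3/2}\sum_\eta E(I_\eta Y_\eta^2).
\end{equation}

We now take the family to be $\Pi$. Let $\bE$ denote the average over $\eta\in\Pi$. For $0\le k<n/2$, define
$$
\Delta_k=\bE\sum_{\eta'}p^{|\eta'\setminus\eta|},
$$
where the sum is over those $\eta'\in\Pi\setminus\{\eta\}$ which contain an edge of $\eta$ other than its first $k$ and its last $k$. In particular, $\beta=\lambda\Delta_0$.

\begin{proposition}\label{pairs}
For all $A$ and $p$,
\begin{equation}\label{D0}
\Delta_0\le C(n^{-1}+\mu\ell^2).
\end{equation}
If $\mu\ge n^{-3}$, then also
\begin{equation}\label{Dk}
\Delta_k\le C(1+\mu)n^{-1}+Ca\mu e^{-k/16}.
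\end{equation}
\end{proposition}

\noindent\emph{Proof of (i).}
Since $\mu\ell^2=\lambda\ell^2/a\le C\lambda$, we have $\Delta_0\to0$. When $\lambda<1$, \eqref{TV} reads $1-D=P(N\ge1)$. By \eqref{var} and the Cauchy--Schwarz inequality,
$$
\lambda\ge P(N\ge1)\ge\frac{\lambda^2}{EN^2}\ge\frac\lambda{1+\Delta_0+\lambda}\sim\lambda.
$$

\noindent\emph{Proof of (ii) when $a\to\infty$.}
Again $\mu\ell^2=\lambda\ell^2/a\to0$. By \eqref{CS}, $d_{\mathrm{TV}}(N,\Poi(\lambda))\le p^n+2\Delta_0\to0$. Here and below, the limit of $D$ follows from the limit law of $L$, because $(1-x)^+$ is bounded and continuous on $[0,\infty)$.

\medskip
\noindent\emph{Proof of (ii) and (iii) when $a$ is constant.}
In both cases $np\to\gamma\in[e,\infty)$, with $\gamma=e$ in (ii), and $\mu$ is bounded away from 0. Fix $k\ge1$. Implied constants in this part may depend on $a$ and $k$.

Call an edge \emph{near} if one of its endpoints is within distance $k-1$ of $A$, and let $\mathcal F$ be generated by the states of the near edges. The first $k$ and the last $k$ edges of every path in $\Pi$ are near. Call the path \emph{good} if it has no other near edge. After $j$ steps, a random diameter path from a given vertex is uniformly distributed over $\binom nj$ vertices. So the proportion of paths which are not good is at most
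$$
O(n^{k-1})\sum_{j=k}^{n-k}\binom nj^{-1}=O(n^{-1}).
$$
Let $N'$ count the open good paths, and let $\Lambda=E(N'\mid\mathcal F)$. Then $E(N-N')=O(\lambda/n)$.

Let $G(x)$ be the number of open geodesics of length $k$ starting at $x$. At most $(n-2k)!$ diameter paths have prescribed first $k$ and last $k$ edges, so
$$
\Lambda\le\Lambda':=\mu_{n-2k}\sum_{\{x,x^*\}\subset A}G(x)G(x^*).
$$
The variables $G(x)$ and $G(x^*)$ are independent, $EG(x)\to\gamma^k$, and $\mu_{n-2k}/\mu\to\gamma^{-2k}$. Thus $E\Lambda'\sim\lambda\sim E\Lambda$, and hence $E|\Lambda'-\Lambda|=o(\lambda)$.

We claim that the $2a$ variables $G(x)$, $x\in A$, converge jointly in distribution to independent copies of the size of generation $k$ of the Galton--Watson process. Explore breadth first, with the vertices of $A$ as roots. At a vertex of depth less than $k$, examine the edges in the directions not used on the way from its root, and take the other endpoints of the open ones as its children. Stop if an open edge leads to a vertex found earlier. If this never happens, $G(x)$ is the number of descendants of $x$ at depth $k$. As long as at most $H$ vertices have been found, each number of new children is conditionally binomial with parameters $n-O(H+k)$ and $p$. The probability of stopping during this time is $O(H^2p)$. Letting $n\to\infty$ and then $H\to\infty$ proves the claim. Consequently,
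\begin{equation}\label{Lambda}
\Lambda/\lambda\Rightarrow Z^{(k)},
\end{equation}
where $Z^{(k)}$ is defined like $Z_{\gamma,a}$, but with the normalized sizes of generation $k$ in place of their limits. As $k\to\infty$, $Z^{(k)}\to Z_{\gamma,a}$ almost surely.

Given $\mathcal F$, the variable $N'$ is a sum of the type considered in \eqref{var} and \eqref{CS}. The edge sets are the middle parts of those good paths whose near edges are open. The corresponding quantity $\beta'$ satisfies $E\beta'\le\lambda\Delta_k$. In case (ii), \eqref{CS} and \eqref{Dk} give
$$
d_{\mathrm{TV}}(N,\Poi(\Lambda))\le O(n^{-1})+p^{n-2k}+2\lambda\Delta_k\le o(1)+C\kappa^2e^{-k/16}.
$$
In case (iii), \eqref{var} and \eqref{Dk} give
$$
E|L-\Lambda/\lambda|\le O(n^{-1})+\Big(\frac{1+\Delta_k}\lambda\Big)^{1/2}\le o(1)+Ce^{-k/32}.
$$
In either case the result follows from \eqref{Lambda} on letting $n\to\infty$ and then $k\to\infty$.

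\medskip
We prove (v) before (iv), since (iv) uses one of its estimates.

\medskip
\noindent\emph{Proof of (v).}
Let $\xi_b=(\omega_b-p)/p$. For a set $F$ of edges, let $w_F$ be the proportion of paths in $\Pi$ which contain $F$. Then
\begin{equation}\label{expand}
L=\bE\prod_{b\in\eta}(1+\xi_b)=\sum_Fw_F\prod_{b\in F}\xi_b.
\end{equation}
The products on the right are orthogonal and have second moments $(q/p)^{|F|}$. Put
$$
\Xi=\sum_bw_b\xi_b,\qquad \|w\|^2=\sum_bw_b^2,\qquad \tau^2=E\Xi^2=\frac qp\|w\|^2.
$$
For a single pair, $\|w\|^2=\frac1n\sum_j\binom{n-1}j^{-1}\in[\frac2n,\frac3n]$. In general $w$ is an average of $a$ nonnegative vectors of this kind, so
\begin{equation}\label{norm}
\frac2{an}\le\|w\|^2\le\frac3n.
\end{equation}
The sum in \eqref{wb} has $a$ terms. By the Cauchy--Schwarz inequality,
$$
w_b^2\le\frac1{an^2}\sum_{T\subset[n-1]}\binom{n-1}{|T|}^{-2}\le\frac3{an^2}\le\frac3{2n}\|w\|^2.
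$$
Since $E\xi_b^4\le q/p^3$, this gives
\begin{equation}\label{fourth}
\sum_bE(w_b\xi_b)^4\le\frac{3\tau^4}{2npq}.
\end{equation}
H\"older's inequality now yields
\begin{equation}\label{lower}
E|\Xi|\ge\frac{\tau^3}{(E\Xi^4)^{1/2}}\ge\tau\Big(3+\frac3{2npq}\Big)^{-1/2}.
\end{equation}
The higher terms of \eqref{expand} are controlled by the following inequality.

\begin{proposition}\label{levels}
For all $A$ and all $m\ge2$,
$$
\sum_{|F|=m}w_F^2\le4\Big(\frac{6e}n\Big)^{m-1}\|w\|^2.
$$
\end{proposition}

For $np\ge12e$, summing a geometric series gives $E(L-1-\Xi)^2\le C\tau^2q/(np)$. Together with \eqref{lower}, this shows that
$$
\frac{E(L-1-\Xi)^2}{(E|\Xi|)^2}\le C\Big(\frac q{np}+\frac1{(np)^2}\Big)\le\frac C{np}.
$$
By \eqref{TV}, $D=(1+O((np)^{-1/2}))\frac12E|\Xi|$. This tends to 0, because $\tau^2\le3/(np)$. If $npq\to\infty$, then \eqref{fourth} is Lyapunov's condition, so $\Xi/\tau$ is asymptotically standard normal. Since $\Xi/\tau$ is bounded in $L^2$, we get $E|\Xi|\sim\tau\sqrt{2/\pi}$, as required.

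\medskip
\noindent\emph{Proof of (iv).}
The bound on $\sigma^2$ follows from \eqref{var} and \eqref{D0}. It suffices to prove asymptotic normality, since uniform integrability then gives $E|L-1|\sim\sigma\sqrt{2/\pi}$. We may assume that either $\lambda\le\sqrt a$ for all $n$, or $\lambda>\sqrt a$ for all $n$.

In the first case $\mu\ell^2\le\ell^2/\sqrt a\to0$, so $\Delta_0\to0$. By \eqref{var} and \eqref{CS}, $\Var N\sim\lambda$ and $d_{\mathrm{TV}}(N,\Poi(\lambda))\to0$. Since $\lambda\to\infty$, normality follows.

The second case requires an estimate for triples of paths.

\begin{proposition}\label{triples}
For all $A$ and $p$,
$$
\sum_{\eta\in\Pi}E(I_\eta Y_\eta^2)\le C\lambda\ell^4(1+\mu)^2.
$$
\end{proposition}

By \eqref{var}, $\Var N\ge\lambda(1-p^n)$. By \eqref{expand} and \eqref{norm}, which hold for all $p$, also $\Var N\ge\lambda^2\tau^2\ge2\lambda\mu q/(np)$. Since $np$ is bounded, $\Var N\ge c\lambda(1+\mu)$ for some $c>0$. Thus \eqref{BKR} gives
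$$
\delta=O\Big(\ell^4\Big(\frac{1+\mu}\lambda\Big)^{1/2}\Big)=O\Big(\ell^4\Big(\frac1\lambda+\frac1a\Big)^{1/2}\Big)=O(\ell^4a^{-1/4})\to0.
$$
This completes the proof of Theorem \ref{general}. \hfill$\square$

\section{Proofs of Propositions \ref{variance}--\ref{triples}}

We begin by describing the diameter paths which contain given edges of $\eta$. Generate a uniform $\eta\in\Pi$ by choosing a uniform starting point $v_0\in A$ and a uniform order of the coordinates. Let $v_0,\dots,v_n$ be its vertices, and let $b_j$ be the edge from $v_{j-1}$ to $v_j$.

For a set $S\subset[n]$ with $m\ge1$ elements, let $\eta_S=\{b_j:j\in S\}$, and put
$$
i=\min S-1,\qquad s=\max S-i,\qquad r=n-s,\qquad u=v_i,\qquad v=v_{i+s}.
$$
Let $R$ be the set of the $r$ coordinates in which $u$ and $v$ agree. The \emph{gaps} of $S$ are the $m-1$ possibly empty intervals of integers between consecutive elements of $S$. Their lengths $d_1,\dots,d_{m-1}$ satisfy $r+\sum_jd_j=n-m$.

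Distance along a geodesic equals distance in the cube. Hence the common vertices of two geodesics occur in the same order or in the reverse order. Orient a diameter path $\eta'\supset\eta_S$ so that $u$ precedes $v$. It then consists of the edges of $\eta_S$, a geodesic across each gap, and, for a unique $T\subset R$, a geodesic from $u+T$ to $u$ and a geodesic from $v$ to $v+(R\setminus T)$. Conversely, each such choice gives a diameter path, and this path belongs to $\Pi$ exactly when $u+T\in A$. Let $\phi_t$ be the proportion of the $t$-element sets $T\subset R$ with $u+T\in A$. We obtain
\begin{equation}\label{count}
\begin{aligned}
|\{\eta'\in\Pi:\eta'\supset\eta_S\}|&=\Big(\prod_jd_j!\Big)\sum_{T\subset R:\ u+T\in A}|T|!\,(r-|T|)!\\
&=r!\Big(\prod_jd_j!\Big)\sum_{t=0}^r\phi_t.
\end{aligned}
\end{equation}
If $\eta'\cap\eta=\eta_S$, then no gap of $S$ has length 1. We call nonempty sets with no gap of length 1 \emph{admissible}.

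Next we average $\phi_t$ over $\eta$. We have $u=v_0+U$, where, given $v_0$ and $R$, the set $U$ is a uniform $i$-element subset of $R$. Thus $\bE\phi_t$ is the probability that $(v_0+U)+T\in A$, where $T$ is a conditionally independent uniform $t$-element subset of $R$. Conditioning further on $U$ bounds this probability by $2a/\binom rt$. Conditioning on $T$ instead bounds it by $2a/\binom ri$. Therefore, with $f_r(t)=\min\big(1,2a/\binom rt\big)^{1/4}$,
\begin{equation}\label{phi}
\bE\phi_t\le(\bE\phi_t)^{1/2}\le f_r(i)f_r(t).
\end{equation}
Since $\binom rt\ge2^{\min(t,r-t)}$, we have
\begin{equation}\label{Phi}
\Phi_r:=\sum_{t=0}^rf_r(t)\le\min(r+1,C\ell),\qquad
\sum_{k/2\le t\le r-k/2}f_r(t)\le Ca^{1/4}2^{-k/8}.
\end{equation}

Finally, we compare $p$ with the value $(n!)^{-1/n}$ at which $\mu=1$. Write
$$
\mu_d=\theta^d\nu_d,\qquad\theta=\mu^{1/n},\qquad\nu_d=\frac{d!}{(n!)^{d/n}}.
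$$
Then $\nu_0=1$, $\nu_1\le e/n$, and $\nu_d\le1$ for $d\le n$. For $d\ge1$, the inequalities $\sqrt d\,(d/e)^d\le d!\le e\sqrt d\,(d/e)^d$ give $\nu_d\le e\sqrt d\,n^{-d/(2n)}(d/n)^d$. It follows that
\begin{equation}\label{nu}
\begin{aligned}
\nu_d&\le e\sqrt d\,(d/n)^22^{2-d}\le Cn^{-2}e^{-d/4},&&2\le d\le n/2,\\
\nu_{n-y}&\le e\,n^{y/(2n)}e^{-y/2}\le e^{1-y/4},&&0\le y<n/2.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Proof of Proposition \ref{pairs}.}
The quantity $\Delta_0$ increases with $p$, and $n^{-3}\ell^2\le n^{-1}$. So we may assume throughout that $\mu\ge n^{-3}$. For large $n$ this gives $\theta\ge e^{-1/8}$. By \eqref{count} and \eqref{phi},
\begin{equation}\label{sum}
\Delta_k\le\sum_Sf_r(i)\,\Phi_r\,\theta^{n-|S|}\,\nu_r\prod_j\nu_{d_j},
\end{equation}
where the sum is over the admissible $S\ne[n]$ which meet $\{k+1,\dots,n-k\}$.

A set $S$ is determined by $r$, $i$ and its family of nonempty gaps. Call an interval of $[n]$ \emph{short} if its length lies in $[2,n/2]$. The sum of $\prod_I\nu_{|I|}$ over all families of short intervals is at most
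\begin{equation}\label{short}
\prod_{I\text{ short}}(1+\nu_{|I|})\le\exp\Big(n\sum_{2\le d\le n/2}\nu_d\Big)\le1+\frac Cn,
\end{equation}
and the empty family contributes 1. Also,
\begin{equation}\label{outer}
\sum_{r\le n/2}\sum_{i=0}^rf_r(i)\Phi_r\nu_r\le\sum_{r\le n/2}(r+1)^2\nu_r\le1+\frac Cn.
\end{equation}
At most one of $r,d_1,\dots,d_{m-1}$ exceeds $n/2$. We split \eqref{sum} into three parts accordingly.

\emph{None exceeds $n/2$.} Use $\theta^{n-|S|}\le1+\mu$. The excluded set $S=[n]$ contributes 1 to the product of \eqref{short} and \eqref{outer}. So this part is at most
\begin{equation}\label{part1}
(1+\mu)\big((1+C/n)^2-1\big)\le C(1+\mu)/n.
\end{equation}

\emph{Some gap has length $n-y>n/2$.} This gap has at most $y+1$ possible positions. We have $|S|\le y$, so $\theta^{n-|S|}\le\mu e^{y/8}$. Every element of $S$ is among the first $y$ or the last $y$ elements of $[n]$, which forces $y>k$. By \eqref{nu}, \eqref{short} and \eqref{outer}, this part is at most
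\begin{equation}\label{part2}
C\mu\sum_{y>k}(y+1)e^{-y/8}\le C\mu e^{-k/16}.
\end{equation}

\emph{The number $r=n-s$ exceeds $n/2$.} Now $\theta^{n-|S|}\nu_r\le C\mu e^{-s/8}$. In particular,
\begin{equation}\label{dom}
\mu_{n-s}\le C\mu e^{-s/8},\qquad s<n/2.
\end{equation}
For fixed $s$ and $i$, separate the interval $S=\{i+1,\dots,i+s\}$ from the sets with a nonempty gap. By \eqref{short}, this part is at most
\begin{equation}\label{part3}
\sum_{1\le s<n/2}\ \sum_i f_{n-s}(i)\,\Phi_{n-s}\Big(\mu_{n-s}+\frac Cn\mu e^{-s/8}\Big).
\end{equation}
By \eqref{Phi} and \eqref{dom}, this is at most $C\mu\ell^2$, which proves \eqref{D0}.

For general $k$, only indices with $\min(i,r-i)>k-s$ occur in \eqref{part3}. Thus either $s>k/2$ or $\min(i,r-i)>k/2$. By \eqref{Phi}, the sum is then at most
$$
C\mu\big(\ell^2e^{-k/16}+\ell a^{1/4}2^{-k/8}\big)\le Ca\mu e^{-k/16}.
$$
This proves \eqref{Dk}. \hfill$\square$

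\medskip
\noindent\textbf{Proof of Proposition \ref{variance}.}
We may assume that $np\to\gamma$, and then $\gamma\ge e/2>1$ because $\lambda\to\infty$. We must show that
\begin{equation}\label{goal}
\frac{\Var N}\lambda\sim1+\frac{n^2\mu}{\gamma-1}.
\end{equation}
Along a subsequence with $\mu<n^{-3}$, both sides tend to 1 by \eqref{var} and \eqref{D0}. So assume that $\mu\ge n^{-3}$. From \eqref{part1}, \eqref{part2}, \eqref{part3} and $\Phi_{n-s}\le n$, we get
$$
\Delta_0\le\frac Cn+Cn\mu+n^2\sum_{1\le s<n/2}\mu_{n-s}.
$$
For fixed $s$, $\mu_{n-s}/\mu\to\gamma^{-s}$. By \eqref{dom} and dominated convergence, the last sum is asymptotic to $\mu/(\gamma-1)$. With \eqref{var}, this gives the upper bound in \eqref{goal}.

For the lower bound, write
$$
\operatorname{Cov}(I_\eta,I_{\eta'})=p^{2n}\sum_{\emptyset\ne F\subset\eta\cap\eta'}(q/p)^{|F|}.
$$
When $\eta'\ne\eta$, keep only those $F$ which are subpaths of length at most a fixed $s_0$. The path $\eta$ has $n-s+1$ subpaths of length $s$. By \eqref{count}, each lies in $(n-s+1)!-1$ other diameter paths. Hence
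$$
\begin{aligned}
\frac{\Var N}\lambda&\ge1-p^n+\sum_{s=1}^{s_0}(n-s+1)\big((n-s+1)!-1\big)p^{n-s}q^s\\
&=(1+o(1))\Big(1+n^2\mu\sum_{s=1}^{s_0}\gamma^{-s}\Big).
\end{aligned}
$$
Letting $s_0\to\infty$ completes the proof. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{levels}.}
We have
\begin{equation}\label{double}
\sum_{|F|=m}w_F^2=\bE\sum_{|S|=m}w_{\eta_S},\qquad \|w\|^2=\bE\sum_{j=1}^nw_{b_j}.
\end{equation}
Fix $\eta$ and a set $S$ of size $m$, not necessarily admissible. We compare $w_{\eta_S}$ with the weights of the first and last edges of $\eta_S$. Let $\sum'$ denote summation over the $T\subset R$ with $u+T\in A$, and write $t=|T|$. Use \eqref{count} for $\eta_S$, and for the two single edges count only paths starting at these vertices $u+T$. This gives
$$
\begin{aligned}
an!\,w_{\eta_S}&=\Big(\prod_jd_j!\Big){\sum}'\,t!\,(r-t)!,\\
an!\,w_{b_{i+1}}&\ge{\sum}'\,t!\,(r-t+s-1)!,\\
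an!\,w_{b_{i+s}}&\ge{\sum}'\,(t+s-1)!\,(r-t)!.
\end{aligned}
$$
One of $t$ and $r-t$ is at least $h=\lceil r/2\rceil$, and $y!/(y+s-1)!$ decreases in $y$. Comparing term by term, we find that
\begin{equation}\label{compare}
w_{\eta_S}\le(w_{b_{i+1}}+w_{b_{i+s}})\frac{h!\prod_jd_j!}{(h+s-1)!}.
\end{equation}

Let $g=\sum_jd_j=s-m$. Since $s\ge2$, we have $h+s-1\ge n/2$. The inequality $y!/(y-j)!\ge(y/e)^j$ therefore gives
$$
(h+s-1)!\ge(h+g)!\Big(\frac n{2e}\Big)^{m-1}.
$$
Repeated use of $\sum_jj!(g-j)!\le3g!$ gives
$$
\sum_{d_1+\dots+d_{m-1}=g}\ \prod_jd_j!\le3^{m-2}g!.
$$
As $g$ runs from 0 to $n-m$, the number $h=\lceil(n-m-g)/2\rceil$ takes each value at most twice. Thus
$$
\sum_g\frac{h!\,g!}{(h+g)!}\le\sum_g(2^{-g}+2^{-h})\le6.
$$
The set $S$ is determined by $d_1,\dots,d_{m-1}$ together with either its first or its last element. Summing \eqref{compare} and using the last three displays, we obtain
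$$
\sum_{|S|=m}w_{\eta_S}\le2\cdot6\cdot3^{m-2}\Big(\frac{2e}n\Big)^{m-1}\sum_{j=1}^nw_{b_j}.
$$
The proposition now follows from \eqref{double}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{triples}.}
Let $M(x,y)$ be the number of open geodesics from $x$ to $y$. Let $M_d$ have the law of this number when $x$ and $y$ are at distance $d$. Applying \eqref{var} and \eqref{D0} in dimension $d$, with a single pair, gives $EM_d^2\le C(\mu_d+\mu_d^2)$ for large $d$. For bounded $d$ the same bound follows from $M_d\le d!$. Put $\vartheta=\max(1,\theta)$. Since $\nu_d\le1$, there is an absolute constant $C_0$ such that
\begin{equation}\label{Md}
(EM_d^2)^{1/2}\le C_0\vartheta^d\sqrt{\nu_d},\qquad0\le d\le n.
\end{equation}

Let $\tilde Y_\eta$ be the number of $\eta'\in\Pi$ with $\eta'\sim\eta$ for which $\eta'\setminus\eta$ is open. It is independent of $I_\eta$ and equals $Y_\eta$ when $I_\eta=1$. With the norm $\|X\|_2=(\bE EX^2)^{1/2}$, we therefore have
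\begin{equation}\label{palm}
\sum_\eta E(I_\eta Y_\eta^2)=\lambda\|\tilde Y_\eta\|_2^2.
\end{equation}
The description preceding \eqref{count} shows that
\begin{equation}\label{decomp}
\tilde Y_\eta\le\sum_{S\text{ admissible}}\ \sum_{t=0}^rX_{S,t}\prod_{j:\,d_j\ge2}M^{(j)}.
\end{equation}
Here $M^{(j)}$ counts the open geodesics across the $j$-th gap, and
$$
X_{S,t}=\sum_{T\subset R:\ |T|=t,\ u+T\in A}X_T,\qquad X_T=M(u,u+T)\,M(v+(R\setminus T),v).
$$
For fixed $\eta$, the factors in each term of \eqref{decomp} are independent, because they involve edges in disjoint sets of directions.

We claim that the unrestricted sum $X=\sum_{T\subset R,\,|T|=t}X_T$ has the law of $M_r$. Note that $v+(R\setminus T)=u^*+T$ and $v=u^*+R$. The subcubes $\{u+T:T\subset R\}$ and $\{u^*+T:T\subset R\}$ are disjoint, since $s\ge1$. Form a configuration on the cube of subsets of $R$ by copying the edges below level $t$ from the first subcube and the edges above level $t$ from the second. Its edges are independently open with probability $p$, and $X_T$ counts its open geodesics from $\emptyset$ to $R$ through $T$. This proves the claim.

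By symmetry under permutations of $R$, we have $E(X_TX)=EM_r^2/\binom rt$ for each $T$ of size $t$. Hence
$$
EX_{S,t}^2\le E(X_{S,t}X)=\phi_tEM_r^2.
$$
Apply Minkowski's inequality to \eqref{decomp}, and use \eqref{phi}, \eqref{Md} and $\vartheta^{n-|S|}\le1+\mu$. As before, $S$ is determined by $r$, $i$ and its family of nonempty gaps. There are $n-d+1$ intervals of length $d$ in $[n]$. Thus
$$
\begin{aligned}
\|\tilde Y_\eta\|_2&\le(1+\mu)\sum_{S\text{ admissible}}f_r(i)\,\Phi_r\,C_0\sqrt{\nu_r}\prod_{j:\,d_j\ge2}C_0\sqrt{\nu_{d_j}}\\
&\le C(1+\mu)\,\ell^2\Big(\sum_{r=0}^{n-1}\sqrt{\nu_r}\Big)\exp\Big(C_0\sum_{d=2}^n(n-d+1)\sqrt{\nu_d}\Big).
\end{aligned}
$$
By \eqref{nu}, both sums in the last line are bounded by absolute constants. So $\|\tilde Y_\eta\|_2\le C\ell^2(1+\mu)$, and the proposition follows from \eqref{palm}. \hfill$\square$

\end{document}
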